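# Exact large-scale law for the multifractal measure of stochastic resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The width of the wavelet singularity spectrum of a return time sequence was proposed, on numerical grounds, as a universal measure of stochastic resonance. We determine its large-scale behavior exactly. For long records analyzed at scales of order $a$, the width is asymptotically proportional to $F/a$, where $F$ is the Fano factor of the returns. Apart from a factor fixed by the fitting procedure, the coefficient is $(8-\pi)/(12\sqrt\pi)$. The response is therefore monofractal at every noise intensity, and the observed width measures phase diffusion. For short records we obtain a universal limit distribution. These laws are proved for the bistable Langevin equation with periodic, stochastic and chaotic inputs, without a two-state or weak-signal approximation, and for coupled FitzHugh–Nagumo neurons. For slow sinusoidal driving we also prove that the coefficient has a resonant dip, and we locate both edges of the dip in the weak-noise limit.

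## I. INTRODUCTION

Noise can make the response of a nonlinear system more regular. The best known example is stochastic resonance (SR), in which noise helps a bistable system follow a subthreshold signal [1]. For weak signals the effect is usually quantified by the signal-to-noise ratio or the spectral amplification. For stronger signals the switchings lock to the input, and the natural measure is the effective phase diffusion constant $D_{\rm eff}$ [2], which has been calculated in discrete-state models [3]. For the diffusion itself, Freidlin [4] and Herrmann and Imkeller [5] found the range of exponentially long periods in which the switchings become almost deterministic.

Silchenko and Hu [6] proposed a measure that requires only the return times. They applied the wavelet transform modulus-maxima (WTMM) method [7] and recorded the width $\beta$ of the singularity spectrum. In their simulations $\beta$ passed through a minimum as a function of the noise intensity, for periodic, stochastic and chaotic inputs and for a pair of neurons. It vanished under synchronization to a periodic force, which they interpreted as a transition from multifractal to monofractal scaling. The region $\beta=0$ almost coincided with the synchronization region obtained from $D_{\rm eff}$, although they regarded the two quantities as not directly related. Loss of multifractality has since been studied in other systems [8].

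Finite samples are also known to produce apparent multifractality. This has been shown in a solvable model [9] and described by numerical fits [10]. Kwapień *et al.* [11] showed analytically, for positive moments in detrended fluctuation analysis, that the effect disappears at large scales for uncorrelated data. For Poisson events smoothed by a Gaussian kernel, Biermé and Desolneux [12] studied the mean number of extrema. To our knowledge, no formula for the WTMM width has been derived for any of the models of Ref. [6].

The goal of this paper is to derive such a formula for all of them. We use the relation between the spectrum and the cumulants of the log-modulus [13], and the classical distribution of the heights of Gaussian maxima [14]. A central limit theorem alone does not suffice, because rare flat stretches of the transform could carry most of the maxima. We exclude them by combining an interpolation bound for zeros [15] with the splitting and Bernoulli-part techniques [16].

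In Sec. II we prove the limit laws under three conditions on the sequence of events. In Sec. III we verify the conditions for the bistable system and prove the resonance. Section IV treats the neuron model, and Sec. V summarizes the results and their limits.

## II. SINGULARITY SPECTRUM AT LARGE SCALES

Consider events at times $\dots<t_0\le0<t_1<\dots$, with return times $\theta_n=t_{n+1}-t_n$. Put $N(t)=n$ for $t_n\le t<t_{n+1}$. We assume that the law of the events is invariant under integer time shifts; for a periodic input the time unit is the period. We call $(j-1,j]$ cell $j$, denote its number of events by $n_j$, and put $\nu=\langle n_j\rangle>0$.

As in Ref. [6], the analyzing function is the Gaussian $\psi(s)=e^{-s^2/2}/\sqrt{2\pi}$:

$$T(b,a)=\frac1a\sum_n\psi\Big(\frac{n-b}{a}\Big)\theta_n .\tag{1}$$

An integer $b$ is a maximum if $T(b-1,a)<T(b,a)\ge T(b+1,a)$. For a record of duration $t_r$ we retain the maxima with $0<t_b\le t_r$. The transform is taken of the uncut sequence, so there are no edge effects. With sums over the retained maxima, define

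$$\tilde T_b=\frac{T(b,a)^q}{\sum_{b'}T(b',a)^q},\qquad H(q,a)=\sum_b\tilde T_b\ln T(b,a),\qquad S(q,a)=\sum_b\tilde T_b\ln\tilde T_b .$$

The Hölder exponent $h(q)$ and the dimension $D(q)$ are the least-squares slopes of $H$ and $S$ against the logarithm of the scale. We fit over scales $\lambda_1a<\dots<\lambda_Ja$, with $J\ge2$ and fixed $\lambda_j$. Thus

$$h(q)=\sum_jw_jH(q,\lambda_ja),\qquad D(q)=\sum_jw_jS(q,\lambda_ja),$$

where the regression weights increase with $j$ and satisfy $\sum w_j=0$ and $\sum w_j\ln\lambda_j=1$. If some scale has no maximum, we set $h=D=0$. The fitting range will enter through the positive numbers $\gamma_s=-\sum_jw_j\lambda_j^{-s}$, $s>0$.

The degree of multifractality is $\beta=\max h-\min h$ over a fixed interval of $q$ of length $\Delta q$. The record length in units of the scale is $L=\nu t_r/a$.

Below, $C$ and $c$ are positive constants, and $O(R^{-\infty})$ means $O(R^{-p})$ for every $p$. We impose three conditions.

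**(H1)** As $a\to\infty$, the process $W_a(s)=[N(as/\nu)-as]/\sqrt a$ converges in law, uniformly on compact sets, to $\sqrt F\,B(s)$, where $B$ is a two-sided standard Brownian motion.

**(H2)** For every $p\geq1$, $\|N(t)-\nu t\|_p\le C_p\sqrt t$ for $t\ge1$, and $\langle\sum_{0<t_n\le1}\theta_n^{-p}\rangle<\infty$.

**(H3)** One can write $n_j=n_j'+\chi_j\eta_j$, where the $\eta_j\in\{0,1\}$ are independent fair bits, independent of the whole sequence $(n'_j,\chi_j)$. The sequence $\chi_j\in\{0,1\}$ is stationary, and $P(\chi_1+\dots+\chi_R<cR)=O(R^{-\infty})$ for some $c>0$.

By (H1) and (H2), $F$ is the Fano factor. Define the phase $\Phi=2\pi N$, the mean frequency $\langle\omega\rangle=2\pi\nu$, and $D_{\rm eff}=\lim{\rm Var}\,\Phi(t)/2t$. Then

$$F=\lim_{t\to\infty}\frac{{\rm Var}\,N(t)}{\langle N(t)\rangle}=\frac{D_{\rm eff}}{\pi\langle\omega\rangle}.\tag{2}$$

Condition (H3) gives ${\rm Var}\,N(R)\ge R\langle\chi_1\rangle/4$, so $F>0$.

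**Theorem 1 (long records).** *Assume (H1)–(H3). Let $a\to\infty$ and $L\to\infty$ at arbitrary relative rates. Then, in probability and uniformly for bounded $q$,*

$$a\,h'(q)\to-\kappa\gamma_1F,\qquad \sqrt a\,h(0)\to-\kappa_0\gamma_{1/2}\sqrt F,\qquad D(q)\to1,\tag{3}$$

*where*

$$\kappa=\frac{8-\pi}{12\sqrt\pi},\qquad\kappa_0^2=\frac{\sqrt\pi}{12}.$$

*In particular,*

$$a\,\beta\;\to\;\frac{8-\pi}{12\sqrt\pi}\;\gamma_1\,\Delta q\;\frac{D_{\rm eff}}{\pi\langle\omega\rangle}.\tag{4}$$

For short records the spectrum remains random. Introduce the Gaussian processes

$$G_\lambda(u)=-\frac1\lambda\int\psi\Big(\frac{s-u}{\lambda}\Big)dB(s).$$

Let $g_{ji}$ be the heights of the local maxima of $G_{\lambda_j}$ in $[0,L]$, and put

$$h_L(v)=\sum_jw_j\frac{\sum_ig_{ji}e^{vg_{ji}}}{\sum_ie^{vg_{ji}}},$$

with $h_L=0$ if some scale has no maximum. This random function contains no parameter of the system.

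**Theorem 2 (short records).** *Assume (H1)–(H3), and let $a\to\infty$ with $L$ fixed. Then $\sqrt{a/F}\;h(v\sqrt{a/F})$ converges in law to $h_L(v)$, uniformly for $v\in\mathbb R$. Moreover,*

$$\frac{a\beta}{F}\Rightarrow\Delta q\,|h_L'(0)|,\qquad\sqrt{\frac aF}\;\beta_\infty\Rightarrow\sup h_L-\inf h_L,$$

*where $\beta_\infty$ is the width over all real $q$.*

The proofs require two lemmas. Put

$$X_a(u)=\sqrt a\,[\nu T(au,a)-1],\qquad Y_a(u)=\int\psi'(s-u)W_a(s)\,ds,\qquad M=1+\sup_s\frac{|W_a(s)|}{1+|s|}.$$

**Lemma 1.** *Every moment of $M$ is bounded uniformly for large $a$. On the event $M\le\sqrt a/2$,*

$$|X_a^{(k)}(u)|\le C\sqrt{(k+1)!}\;M(1+|u|)^2\qquad(k\ge0),\tag{5}$$

$$|X_a^{(k)}(u)-Y_a^{(k)}(u)|\le CM^2(1+|u|)^3/\sqrt a\qquad(k\le2),\tag{6}$$

*with $C$ independent of $k$. Jointly in $j$, the processes $\sqrt a\,[\nu T(au,\lambda_ja)-1]$ converge in law to $\sqrt F\,G_{\lambda_j}(u)$ in $C^2$ on compact sets.*

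*Proof.* Condition (H2) and the maximal inequality of Ref. [17] give $\|\sup_{|s|\le2^i}|W_a|\|_p\le C_p2^{i/2}$. Summing over dyadic ranges bounds the moments of $M$.

Since $N(t)=n$ during a time $\theta_n$, Eq. (1) can be rewritten exactly as

$$\nu T(au,a)=\int\psi\big(s-u+W_a(s)/\sqrt a\big)\,ds.\tag{7}$$

Cramér's inequality for Hermite functions gives $|\psi^{(k)}(s)|\le\sqrt{k!}\,e^{-s^2/4}$. If $M\le\sqrt a/2$, every point between $s$ and $s+W_a(s)/\sqrt a$ has modulus at least $(|s|-1)/2$. Differentiate Eq. (7) $k$ times and expand in $W_a/\sqrt a$. The first-order Taylor remainder gives (5), and the second-order remainder gives (6).

By (H1) and the tightness of $M$, $Y_a$ converges in $C^2$ on compact sets to $\sqrt F\int\psi'(s-u)B(s)ds=\sqrt F\,G_1(u)$. The other scales are functionals of the same $W_a$, with $\psi$ dilated. ∎

**Lemma 2.** *Let $\ell=\lceil a/\nu\rceil$, and let $K$ be the number of maxima at scale $a$ with $0<t_b\le\ell$. Every moment of $K$ is bounded uniformly for large $a$.*

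*Proof.* We show that $P(K\ge k)=O(k^{-\infty})$ uniformly in $a$. For large $a$,

$$K\le N(\ell)\le\tfrac32a+\tfrac52\sqrt a\,M.$$

If $k>3a$, the event $K\ge k$ forces $M\ge c\sqrt k$, and Lemma 1 applies.

Now let $k\le3a$ and $R=k^{1/20}$. Up to probability $O(k^{-\infty})$ we may assume $M\le R$. Then $M\le\sqrt a/2$ and $N(\ell)\le3a$.

We first show that many maxima force a long flat stretch. Each maximum $b$ gives a zero of $X_a'$ in $((b-1)/a,(b+1)/a)$, and these intervals are disjoint. If $K\ge k$, then $X_a'$ has $k$ zeros in $[0,4]$. Lagrange interpolation at these zeros and (5) give, for $0\le u\le R$,

$$|X_a'(u)|\le CR\,(R+5)^{k+2}\frac{\sqrt{(k+2)!}}{k!}=O(k^{-\infty}).$$

By (6), $|Y_a'(u)|\le Ck^{-1/4}$ on $[0,R]$. Integration by parts shows that

$$Y_a'(u)=a^{-1/2}\sum_n\psi'(\nu t_n/a-u).$$

At most $Ca(1+|i|)$ events have $\nu t_n/a\in[i,i+1]$. Moving every event to the end of its cell therefore changes $Y_a'(u)$ by at most $C(1+|u|)/\sqrt a$. Hence

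$$\Big|a^{-1/2}\sum_jn_j\,\psi'(\nu j/a-u)\Big|\le Ck^{-1/4}\qquad(0\le u\le R).\tag{8}$$

It remains to show that (8) is improbable. Put $r=\lfloor\sqrt R\rfloor$ and $u_i=ir$ for $1\le i\le r$, and condition on all $n_j'$ and $\chi_j$. At $u=u_i$ the expression in (8) is a constant plus

$$a^{-1/2}\sum_j\chi_j(\eta_j-\tfrac12)\,\psi'(\nu j/a-u_i).$$

The part with $|\nu j/a-u_i|\ge r/2$ has variance at most $Ce^{-r^2/8}$. By Chebyshev's inequality, all these parts are smaller than $k^{-1/4}$ in modulus, except with probability $O(k^{-\infty})$.

The $r$ remaining sums involve disjoint sets of bits and are independent. Apply (H3) to the cells with $1\le\nu j/a-u_i\le2$. Except for conditioning data of probability $O(k^{-\infty})$, each sum has at least $ca$ coefficients of modulus at least $c/\sqrt a$.

The Littlewood–Offord–Erdős inequality [18] states that a weighted sum of $m$ fair bits, with weights of modulus at least $d$, falls in any open interval of length $d$ with probability at most $C/\sqrt m$. Each of our sums therefore falls in a prescribed interval of length $Ck^{-1/4}$ with probability at most $C(k^{-1/4}+a^{-1/2})$. This is below $1/2$ for large $k$. Thus (8) has probability at most $2^{-r}+O(k^{-\infty})=O(k^{-\infty})$. ∎

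*Proof of Theorem 2.* Almost surely, the critical points of $G_\lambda$ in $[0,L]$ are finite in number, nondegenerate and interior [15]. A function sufficiently close to $G_\lambda$ in $C^2$ is strictly concave near each maximum, and so has exactly one grid maximum there when the mesh $1/a$ is small. Elsewhere it is locally strictly monotone or strictly convex, and has none.

Also, $N(t_r)/a\to L$. By Lemma 1, the finite sets of heights $\sqrt{a/F}\,\ln[\nu T(b,\lambda_ja)]$ therefore converge jointly in law to $\{g_{ji}\}$.

The constant $\ln\nu$ drops out of $h$ because $\sum w_j=0$. An exponentially weighted mean of finitely many heights is jointly continuous in the heights and in $v\in[-\infty,\infty]$. This gives the uniform convergence and the limit of $\beta_\infty$. The $v$-derivative of the mean is jointly continuous near $v=0$, which gives the limit of $\beta$. ∎

*Proof of Theorem 1.* Put $\zeta_b=\sqrt a\,\ln[\nu T(b,a)]$, and divide time into blocks of length $\ell$. Sums over the maxima in successive blocks form a stationary sequence. We claim that for fixed $q_0$ the block sum

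$$\sum_b(1+|\zeta_b|^3)\,e^{q_0|\zeta_b|/\sqrt a}\tag{9}$$

has a second moment bounded uniformly in $a$.

If $M\le\delta\sqrt a$, with $\delta$ small and fixed, then (5) gives $|\nu T-1|\le1/2$ in the first block. The sum is then at most $CKM^3$, and Lemmas 1 and 2 apply.

The opposite event has probability $O(a^{-\infty})$. It thus suffices that the moments of $\max T$ and $\max T^{-1}$ over the block grow at most polynomially in $a$. For $1\le b\le N(\ell)$,

$$\frac{\theta_b}{3a}\le T(b,a)\le\ell+\sum_{i\ge0}e^{-i^2/2a^2}\big(\theta_{-i}+\theta_{N(\ell)+i}\big).$$

The lower bound is handled by the second part of (H2). For the upper bound, $\theta_{N(\ell)+i}$ has the law of $\theta_i$, and the first part of (H2) gives $\|t_i\|_p\le C_p(1+|i|)$. The claim follows.

Let $\Sigma_i$ be the sum of $\zeta_b^m$ over block $i$, where $m=0,1$ or $2$. Let $\alpha_m$ be the expected sum of $m$th powers of the heights of the maxima of $\sqrt F\,G_1$ in $[0,1]$. Grouping the blocks in sets of $L_0$ and using stationarity, we obtain

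$$\Big\langle\Big|\frac1L\sum_b\zeta_b^m-\alpha_m\Big|\Big\rangle\le\Big\langle\Big|\frac1{L_0}\sum_{i=1}^{L_0}\Sigma_i-\alpha_m\Big|\Big\rangle+O\Big(\frac{L_0}L+\frac1a\Big).$$

As $a\to\infty$, the first term on the right tends to its counterpart for $\sqrt F\,G_1$, by the preceding proof and the bound on (9). That counterpart tends to zero as $L_0\to\infty$, since $G_1$ is ergodic. Thus $L^{-1}\sum_b\zeta_b^m\to\alpha_m$.

By the bound on (9), inserting the weights $e^{q\zeta_b/\sqrt a}$ changes these averages by $O(a^{-1/2})$ in mean, uniformly for $|q|\le q_0$. Hence the mean and variance of $\zeta_b$ under the weights $\tilde T_b$ tend to those of the height of a typical maximum of $\sqrt F\,G_1$.

The covariance of $G_1$ is $e^{-u^2/4}/(2\sqrt\pi)$. At a given point, $G_1'$ is independent of $(G_1,G_1'')$, and the correlation of $G_1$ with $-G_1''$ is $1/\sqrt3$. Rice's formula weights the maxima by their curvature. The height of a typical maximum is therefore distributed as [14]

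$$(2\sqrt\pi)^{-1/2}\big(\mathcal R/\sqrt3+\sqrt{2/3}\;\mathcal Z\big),$$

with independent standard Rayleigh and normal variables $\mathcal R$ and $\mathcal Z$. Since $\langle\mathcal R\rangle=\sqrt{\pi/2}$ and ${\rm Var}\,\mathcal R=2-\pi/2$, this height has mean $\kappa_0$ and variance $\kappa$.

Finally, $\partial_qH$ is the variance of $\ln T$ under the weights $\tilde T_b$. Consequently,

$$a\,\partial_qH(q,a)\to\kappa F,\qquad\sqrt a\,[H(0,a)+\ln\nu]\to\kappa_0\sqrt F,\qquad S(0,a)+\ln(\alpha_0L)\to0.$$

Apply these limits at each scale $\lambda_ja$ and sum with the weights $w_j$. Together with the identity $D'(q)=qh'(q)$, this gives (3), and (4) follows. ∎

To leading order, the measured spectrum is thus the parabola

$$D=D(0)-\frac{a\,[h-h(0)]^2}{2\kappa\gamma_1F},$$

and any fixed range of $q$ contracts to the point $(h,D)=(0,1)$. Eliminating $F$ from (3) gives a relation with no system parameters:

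$$\frac{\beta}{h(0)^2}\to\frac{8-\pi}{\pi}\,\frac{\gamma_1}{\gamma_{1/2}^2}\,\Delta q.\tag{10}$$

## III. APPLICATION TO STOCHASTIC RESONANCE

We consider the overdamped bistable oscillator

$$\dot x=x-x^3+y(t)+\sqrt{2Q}\,\xi(t),\tag{11}$$

where $\xi$ is standard white noise, independent of the input $y$. Fix thresholds $\pm x_0$ with $x_0>0$, and let $\sigma=\pm$ record which was reached last. An event, or return, is a change of $\sigma$ from $+$ to $-$. The state is $z=(x,\sigma)$.

**Theorem 3.** *For every $Q>0$, the stationary response of Eq. (11) satisfies (H1)–(H3) if the input is any of the following:*

*(a) a continuous periodic function;*

*(b) harmonic noise;*

*(c) a multiple of a coordinate of the classical Lorenz system, with any time rescaling, sampled from its physical invariant measure.*

*No restriction is placed on the amplitude or the time scale of the input.*

The three cases share one construction.

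**Lemma 3.** *Fix $Q$, $A$ and the cell length. There are $\varepsilon>0$ and a probability law $\Pi$ such that, whenever $|y|\le A$ on cell $j$,*

$$P(n_j=i,\ z_j\in\cdot\mid z_{j-1},y)\ge\varepsilon\,\Pi(\cdot),\qquad i=1,2,\tag{12}$$

*for every initial state $z_{j-1}$.*

*Proof.* The cubic drift brings $x$ in from infinity in finite time. By comparison with the constant forces $\pm A$, the path hits $-x_0$ in the first third of the cell with probability bounded below. At most one event has occurred by the first hit.

Let $I=[-x_0-2,-x_0-1]$. By Girsanov's theorem, again with probability bounded below, the path next stays in a narrow tube that produces exactly the missing events and ends in $I$ at two thirds of the cell.

In the last third, kill the diffusion outside $(-x_0-3,-x_0)$. Its drift is bounded there, so its transition density is bounded below on $I\times I$ [19]. Take $\Pi$ uniform on $I$, with $\sigma=-$. ∎

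We now generate the process from independent auxiliary random vectors $U_j$, independent of $y$. Each contains a coin with success probability $2\varepsilon$ and a fair bit $\eta_j$. Put $\chi_j=1$ if the coin succeeds and $|y|\le A$ on cell $j$.

If $\chi_j=1$, set $n_j=1+\eta_j$ and draw $z_j$ from $\Pi$. Otherwise draw $(n_j,z_j)$ without using $\eta_j$, from the remainder of the transition law in (12), or from the whole law if $|y|$ exceeds $A$. Then fill in the path within the cell from its conditional law.

A cell with $\chi_j=1$ erases the past of $z$. When such cells recur, this construction defines the unique stationary response. The states do not depend on the bits, so we obtain the decomposition in (H3).

Next suppose that $t_n$ lies in the first cell and $\theta_n\le1$. The path crosses $[-x_0,x_0]$ within this time, so

$$2x_0\le C\theta_n(1+\sup|y|)+\Lambda\theta_n^{1/3}.$$

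Here $\Lambda$ is the $1/3$-Hölder constant of the integrated noise, and both it and the supremum are taken over two cells. Both have all moments for our inputs. Hence so do $\max\theta_n^{-1}$ over the cell and $n_1\le1+\max\theta_n^{-1}$. This proves the second part of (H2).

We shall also use a standard result [20].

**(M)** A stationary sequence with all moments and strong mixing coefficients $O(R^{-\infty})$ obeys the functional central limit theorem. Centered sums of $R$ consecutive terms have $p$-norm $O(\sqrt R)$ for every $p$.

### A. Periodic input

Take $A=\max|y|$. The $\chi_j$ are independent, which completes (H3). If $\chi_j=1$ for some $0<j<R$, the counts from cell $R$ onward depend only on $U_1,U_2,\dots$. The counts are therefore exponentially mixing, and (M) proves Theorem 3(a).

By Eq. (4), the dependence of the width on the noise is that of $F(Q)$. We now show that this dependence is resonant.

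Let $y=A\sin\Omega t$ with $0<A<2/(3\sqrt3)$, and put $T_0=2\pi/\Omega$. Time now has the units of Eq. (11). Choose $x_0>1/\sqrt3$ with $x_0-x_0^3>A$, so that each threshold always lies between the saddle and a well.

Let $\Delta(y)$ be the barrier for leaving the left well under a constant force $y$. The barrier for the right well is $\Delta(-y)$. We have $\Delta(0)=1/4$, and $\Delta'\le-c$ on $[-A,A]$, since $-\Delta'$ is the distance from the well to the saddle.

**Theorem 4.** *Let $Q\to0$ with $Q\ln T_0\to\mu>0$. If $\Delta(A)<\mu<1/4$, then $F\to0$ and $\langle\omega\rangle/\Omega\to1$. If $\mu<\Delta(A)$ or $\mu>1/4$, then $\liminf F>0$.*

The interval is the resonance interval of Ref. [5]. The point here is that it controls the coefficient in Eq. (4), from both sides.

*Proof.* We use pathwise comparison with constant forces, two classical facts of metastability, and their mirror images. Both facts hold uniformly for constant $|y|\le A$.

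(i) The passage time from any $x\le-x_0$ to $x_0$ has mean of exact order $e^{\Delta(y)/Q}$. Divided by its mean, it tends in law to a unit exponential. This is Kramers' law; see Ref. [5] and the references there.

(ii) Let $\Pi_y$ be the Gibbs law conditioned on $x\le-x_0$. Start from any $x<x_0$. On the event that $x_0$ is not reached within time $Q^{-2}$, the law of the endpoint is a multiple of $\Pi_y$, up to $o(1)$ in total variation.

To see (ii), note that with probability $1-o(1)$ the path leaves $(-x_0,x_0)$ in time $o(Q^{-2})$. Once at or below $-x_0$, it stays in the convex region $x<-1/\sqrt3$ for an exponentially long time. There, reflection coupling merges it with a copy started from $\Pi_y$ within a time of order $1/Q$. Since $T_0$ is exponentially large, Girsanov's theorem allows us to freeze $y$ over a time $Q^{-2}$ at cost $o(1)$. Thus (ii) also holds for the driven system.

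*Inside the interval.* Choose $0<y_1<y_2<A$ with $\Delta(y_2)<\mu<\Delta(y_1)$. By (i), the following statements and their mirror images hold with probability $1-o(1)$, from any initial state:

- During a given time interval with $y<-y_2$, the path visits $x\le-x_0$.
- After its first visit to $x\le-x_0$ in the surrounding interval $y<-y_1$, it does not reach $x_0$ until $y>y_1$.

Hence the count in one period satisfies $P(n_1=1)\to1$.

Two events in the same half-period are separated by a complete passage over a barrier of at least $1/4$. Such a passage has conditional probability $o(1)$. So $n_1$ has a uniformly geometric tail, and $\langle(n_1-1)^2\rangle\to0$.

By (ii), the law at the end of a period is within $o(1)$ of $\Pi_0$, whatever the initial state. The one-period transition operator thus contracts total variation by a factor $\delta=o(1)$. The covariance inequality for uniformly mixing sequences gives

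$$|{\rm Cov}(n_1,n_{1+j})|\le2\delta^{(j-1)/2}\,{\rm Var}\,n_1 .$$

Summing over $j$ yields $F\to0$.

*Outside the interval.* Consider a time interval of length $\ell\gg Q^{-2}$. Call it good if every passage between the thresholds that begins in its first half has probability at least $c$ of ending within $\ell/10$, and probability at least $c$ of outlasting the interval.

From any initial state, the path first leaves $(-x_0,x_0)$. At most four quick passages, followed by one long wait, then produce exactly $i$ events with $\sigma=-$ throughout the second half. For both $i=1$ and $i=2$, this has probability at least some $c'>0$.

By (ii), the two resulting measures for the final state overlap in mass at least $c'/2$. The mean conditional variance of the count, given the two end states, is therefore at least $c'/4$. Given the states at the endpoints of a partition of time, the counts in its intervals are independent. Hence ${\rm Var}\,N(t)$ is at least $c'/4$ times the number of disjoint good intervals in $(0,t)$. It suffices to find at least $c\langle N(t)\rangle$ of them.

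Let $\mu>1/4$ and take $\ell=e^{1/(4Q)}$. By (i), every interval of this length on which $|y|\le Q$ is good. There are at least $cQT_0/\ell$ disjoint ones per period.

To bound the mean count, divide the period into $O(1/Q)$ intervals on which $y$ has one sign and $iQ\le|y|\le(i+1)Q$. Such an interval has length at most $C(i+1)QT_0$. Its events are separated by passages over a barrier of at least $1/4+ciQ$. By (i), its mean count is at most

$$C\big[1+(i+1)e^{-ci}QT_0/\ell\big].$$

The sum over the period is $O(QT_0/\ell)$, as required.

Now let $\mu<\Delta(A)$. A passage within any fixed number of periods has probability $o(1)$. Let $P_j$ be the probability of no passage in $j$ periods, starting from $\Pi_0$ at $t=0$. By (ii), $P_{i+j}=P_iP_j+o(1)$ uniformly in $i$ and $j$.

Let $j_0$ be the first index with $P_{j_0}\le1/2$. Then $j_0\to\infty$ and $P_{j_0}\to1/2$, so $P_{ij_0}\to2^{-i}$ for each $i$. A passage begun at any other time reaches the law $\Pi_0$, up to $o(1)$, at a multiple of $T_0$ within two periods. It therefore has the same limiting survival probabilities, and by symmetry so does the reverse passage. Every interval of length $10j_0T_0$ is thus good and contains $O(1)$ events on average. ∎

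To leading order for slow driving, the dip occupies the tongue

$$\frac{\Delta(A)}{\ln T_0}<Q<\frac{1}{4\ln T_0}.$$

The tongue closes as $A\to0$ and extends to weaker noise as $A$ grows. This agrees qualitatively with the simulations of Ref. [6].

At finite parameters, however, $F$ never vanishes. Equation (7) suggests why a zero width was observed. For a sequence without phase slips, $|N(t)-t/T_0|$ is bounded. Then $T(b,a)/T_0-1=O(1/a)$ and $\beta=O(a^{-2})$, an order smaller than in Eq. (4). A finite record that contains no slips should therefore look monofractal much sooner.

### B. Stochastic input

Harmonic noise is the stationary solution of

$$\ddot y+\Gamma\dot y+\Omega^2y=\sqrt{2Q'\Gamma}\,\xi'(t),$$

where $\Gamma,\Omega,Q'>0$ and $\xi'$ is an independent white noise. The pair $(y,\dot y)$ is a stable Ornstein–Uhlenbeck process, and so is exponentially mixing.

Choose $A$ so that $|y|\le A$ on a cell has positive probability. Applying (M) to $\chi_j$, together with Markov's inequality, completes (H3).

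If $\chi_j=1$ for some $R/2<j<R$, the counts from cell $R$ onward depend only on the input and the $U_j$ in the cells beyond $R/2$. The exceptional event has probability $O(R^{-\infty})$. The counts therefore have mixing coefficients $O(R^{-\infty})$, and (M) proves Theorem 3(b).

### C. Chaotic input

Let $\varphi_t$ be the Lorenz flow, and let $\mathbf y$ be the point on the attractor at time zero. The input is bounded, so the $\chi_j$ can be taken independent and (H3) holds.

We use three published facts [21]. The flow is mixing for its physical measure. Centered time integrals of Hölder observables obey the functional central limit theorem, possibly with zero variance. Their $p$-norms are $O(\sqrt t)$ for every $p$.

We first show that $\rho(\mathbf y)=\langle n_1|\mathbf y\rangle$ is Hölder continuous. Two points of the attractor at distance $\delta$ generate inputs that differ by at most $C\delta e^{CR}$ on $[-R,1]$. Changing the state at time $-R$ alters the law of $n_1$ by at most $(1-2\varepsilon)^R$ in total variation. By Girsanov's theorem, changing the input on $[-R,1]$ alters it by at most $C\delta e^{CR}\sqrt R$.

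Take $R$ to be a small multiple of $\ln(1/\delta)$. Both errors are then bounded by a positive power of $\delta$. The conditional second moments of $n_1$ are uniformly bounded, so the Cauchy–Schwarz inequality gives Hölder continuity.

The response to a given input is unique, and hence covariant under all time shifts. Therefore

$$\langle N(t)|\mathbf y\rangle=\int_0^t\rho(\varphi_s\mathbf y)\,ds+O(1).$$

This part of $N$ obeys the required limit theorem and moment bounds.

For the remainder, let $\mathcal F_j$ be generated by $\mathbf y$ and the $U_i$ with $i\le j$. Put

$$e_j=\sum_{i>j}\big[\langle n_i|\mathcal F_j\rangle-\langle n_i|\mathbf y\rangle\big],\qquad d_j=n_j-\langle n_j|\mathbf y\rangle+e_j-e_{j-1}.$$

By regeneration, the terms of the series decay geometrically, so $e_j$ is bounded. The $d_j$ are stationary martingale differences with all moments. They are ergodic because the flow is mixing and the $U_j$ are independent. Burkholder's inequality now completes (H2).

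For almost every $\mathbf y$, the ergodic theorem verifies the variance and Lindeberg conditions of the martingale functional central limit theorem [22] under the conditional law. The Brownian limit does not depend on $\mathbf y$. It is therefore independent of the limit of the centered conditional mean, and adding the two gives (H1). This completes the proof of Theorem 3. ∎

## IV. NEURON SPIKE TRAINS

The neuron model of Ref. [6] consists of two unidirectionally coupled FitzHugh–Nagumo units:

$$\begin{aligned}\tau\dot x_i&=x_i-x_i^3/3-y_i\qquad(i=1,2),\\ \dot y_1&=x_1+a_1+kx_2+\sqrt{2Q_1}\,\xi_1,\\ \dot y_2&=x_2+a_2+\sqrt{2Q_2}\,\xi_2 .\end{aligned}\tag{13}$$

The white noises $\xi_1$ and $\xi_2$ are independent. We count spikes of $x_1$ with two thresholds, as in Sec. III. Mixing and spike rates for a single unit were studied in Ref. [23].

**Theorem 5.** *For all $\tau,Q_1,Q_2>0$ and all $a_1,a_2,k$, the stationary spike train of Eq. (13) satisfies (H1)–(H3).*

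*Proof.* Let $\mathcal L$ be the generator, and put

$$f(y)=y(1+y^2)^{-1/3},\qquad V_i=\tfrac12\tau x_i^2+\tfrac12y_i^2+\tau x_if(y_i).$$

The terms $\pm x_iy_i$ cancel in $\mathcal LV_i$. Apart from the coupling, the leading terms are

$$-\tfrac13x_i^4-y_if(y_i)-\tfrac13x_i^3f(y_i)\le C-\tfrac1{12}x_i^4-\tfrac{11}{12}|y_i|^{4/3},$$

by Young's inequality. The other uncoupled terms are of lower order, since $f'$ and $f''$ are bounded. The coupling contributes at most $\frac14|y_1|^{4/3}+C(1+x_1^2+x_2^4)$.

For suitable constants, $V=V_1+C_1V_2+C_2$ is therefore comparable to $1+\sum(x_i^2+y_i^2)$ and satisfies

$$\mathcal LV\le C-cV^{2/3},\qquad|\nabla V|^2\le CV.$$

It follows that

$$\mathcal Le^{\sqrt V}\le(C-cV^{1/6})\,e^{\sqrt V}\le C'-e^{\sqrt V}.\tag{14}$$

Next we prove (12) for initial states in any compact set. The noise directions and their brackets with the drift span $\mathbb R^4$. By Hörmander's theorem, the process killed outside a ball in $\{x_1<-x_0\}$ has a smooth transition density in the interior. At some time $s\in(0,1)$, this density is bounded below on a product $O_1\times O_2$ of small balls.

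Any smooth curve $(x_1,x_2)$ with the correct initial values and velocities is a controlled trajectory: the first line of (13) determines the $y_i$, and the other lines determine the controls. We can thus steer from any state into $O_1$ at time $1-s$, so that all nearby paths make exactly one spike. We can likewise arrange exactly two. The support theorem and compactness give (12), with $\Pi$ uniform on $O_2$.

By (14) and Harris' theorem [24], there is a unique stationary process. It is exponentially mixing and has all polynomial moments. Use the construction of Sec. III, now allowing $\chi_j=1$ only when the cell starts in a fixed compact set of positive stationary probability.

An interspike interval $\theta_n\le1$ beginning in the first cell satisfies

$$2x_0\le\theta_n^{1/2}\Big(\int_0^2\dot x_1^2\,dt\Big)^{1/2}.$$

This gives all moments of $\max\theta_n^{-1}$ and of $n_1$. Applying (M) to $\chi_j$ and $n_j$ finishes the proof. ∎

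Equation (4) therefore holds for this model. For a renewal train, $F$ is the squared coefficient of variation of the intervals. That coefficient is the usual measure of coherence resonance [25], which suggests why the width detected this effect in Ref. [6].

## V. CONCLUSIONS

We have determined what the multifractal measure of SR measures at large scales, for every model on which it was originally tested. At every noise intensity the exponents $(h(q),D(q))$ tend to $(0,1)$. The residual width is proportional to $D_{\rm eff}/\langle\omega\rangle$, with the universal coefficient of Eq. (4). This explains why the synchronization regions obtained from the two quantities in Ref. [6] nearly coincide. For short records the width becomes random, but it still depends on the system only through $F$.

The same result limits what can be inferred from the spectrum. Two sequences satisfying (H1)–(H3) with equal Fano factors have the same spectrum to leading order, even if they are independent. Agreement of input and output spectra therefore does not by itself demonstrate undistorted transmission. Equation (10) offers a check on whether an observed width is of the kind described here.

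Our laws are limits of large scale at fixed system parameters, and we have not bounded the rate of convergence. It should be slow deep inside the synchronization region, where phase slips are rare. The resonant dip is proved for slow sinusoidal driving. For the other inputs and for the neurons, we have reduced the question to the behavior of $F(Q)$, which remains to be analyzed.
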